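\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sgn}{sgn}

\title{Group-Strategyproof Facility Location and Budget Aggregation\\ beyond Strictly Convex Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the choice of a point in a normed space, such as the site of a facility or the division of a budget, by $n$ agents who may misreport jointly. Tang, Yu and Zhao (EC 2020) proved that, under a strictly convex norm in two or more dimensions, every deterministic, unanimous and group-strategyproof mechanism is a dictatorship. Their theorem leaves open what is possible under the $\ell_1$ and $\ell_\infty$ norms.

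We determine the best approximation of the social cost in these spaces. Under $\ell_\infty$, a group-strategyproof mechanism can be exactly optimal in every dimension. Under $\ell_1$, in three or more dimensions, the best ratio is exactly $n/2-1$ for $n\ge4$. For budget aggregation with $\ell_1$ preferences, we give an anonymous $2$-approximate mechanism for three projects, which is optimal up to rounding, and we show that from four projects on nothing beats the ratio $n-1$ of a dictator. Finally, we classify all norms in the plane: a ratio below $n-1$ is possible only if the unit ball is a parallelogram or an affinely regular hexagon.
\end{abstract}

\section{Introduction}

Many collective decisions amount to choosing a point in space. A town picks a site for a library, a committee fixes several parameters of a policy, and residents divide a budget among public projects. In the standard model, each agent has an ideal point and bears a cost equal to its distance from the chosen point. No payments are allowed. A mechanism collects the ideal points and aims at a small \emph{social cost}, the sum of these distances~\cite{PT}.

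Under the $\ell_1$ distance this can be done perfectly, as long as agents act alone. The coordinate-wise median minimizes the social cost, and no agent gains by lying to it. When the point must be a division of a budget, minimizing the social cost with suitable tie-breaking is still truthful~\cite{LNP,GKSA,FPPV}.

Agents can coordinate, however. Suppose that $100$ residents divide a budget among three projects. Forty want everything spent on the first project, thirty on the second, and thirty on the third. The social cost is minimized by funding only the first project. If the other sixty residents all propose $(0\%,50\%,50\%)$, then this becomes the optimal division, and each of them halves her cost.

A mechanism is \emph{group-strategyproof} if no joint misreport makes all of its participants strictly better off. On the line, the median has this property~\cite{Moulin}. In Euclidean space of dimension at least two, only dictatorships are unanimous and group-strategyproof~\cite{BLL}. Tang, Yu and Zhao~\cite{TYZ} extended this to all strictly convex norms, so the best approximation ratio under $\ell_p$ is $n-1$ for $1<p<\infty$. They note that generalized medians are group-strategyproof in the $\ell_1$ plane, which is isometric to the $\ell_\infty$ plane, and that this fails in higher dimensions. To our knowledge, only the trivial bounds $1$ and $n-1$ were known for $\ell_1$ and $\ell_\infty$ in dimension three or more, and for budgets with three or more projects. This paper addresses the question: ``How well can a group-strategyproof mechanism do when the norm is not strictly convex?''

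\subsection{Our Contribution}

All mechanisms in this paper are deterministic. Table~\ref{tab} lists the best ratios. The lower bounds assume neither anonymity, nor continuity, nor any invariance.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Domain} & \textbf{Best ratio} & \textbf{Theorems}\\ \hline
$\R^d$ with $\ell_\infty$, any $d$ & $1$ & \ref{thm:max}\\
$\R^d$ with $\ell_1$, $d\ge3$, $n\ge4$ & $n/2-1$ & \ref{thm:l1up}, \ref{thm:l1low}\\
Budgets, three projects & $2$ & \ref{thm:three}, \ref{thm:threelow}\\
Budgets, four or more projects & $n-1$ & \ref{thm:four}\\
Plane, unit ball a parallelogram & $1$ & \ref{thm:max}\\
Plane, unit ball an affinely regular hexagon & $2$ & \ref{thm:range}, \ref{thm:threelow}\\
Plane, any other norm & $n-1$ & \ref{thm:plane}\\ \hline
\end{tabular}
\caption{Best ratios of group-strategyproof mechanisms. The entries $2$ are exact when $3$ divides $n$. For general $n$ the best ratio there lies between $\lfloor 2n/3\rfloor/\lceil n/3\rceil$ and $2$.}
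\label{tab}
\end{table}

Together with~\cite{TYZ}, this gives the best ratio under $\ell_p$ for every $p\in[1,\infty]$ and every dimension. Although $\ell_1$ and $\ell_\infty$ are isometric in the plane, they part ways in dimension three. Under $\ell_\infty$ our optimal mechanism is anonymous. Under $\ell_1$ no unanimous group-strategyproof mechanism is anonymous once $n\ge4$.

The mechanism for three projects finds a division at which the voters can be split into three equal camps, pulling money around a cycle of the projects. It is a special case of a $(k-1)$-approximate mechanism for the range norm $\max_j v_j-\min_j v_j$ on $k$ coordinates.

Most of the lower bounds rest on one localization lemma. It finds a small ball in which an arbitrary group-strategyproof mechanism obeys a fixed voting rule along each extreme direction of the norm. Profiles with only a few distinct reports then show that these voting rules are incompatible, unless one or two agents can overrule all the others.

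\subsection{Further Related Work}

The closest work is that of Tang, Yu and Zhao~\cite{TYZ}, who also treat randomized mechanisms. We use two of their tools: an agent's cost is Lipschitz in her own report, and a report can be replaced by the outcome without changing the outcome. The latter goes back to Border and Jordan~\cite{BJ}. For budget proposals it is used by Caragiannis, Christodoulou and Protopapas~\cite{CCP}, together with a reduction to profiles with three types of voters. Our use of a pivotal agent follows a classical method in social choice~\cite{Barbera}.

Individual strategyproofness is far more permissive. It leads to generalized medians on the line~\cite{Moulin} and on product domains~\cite{BJ,BGS}. Gershkov, Moldovanu and Shi~\cite{GMS} identify the norms and bases for which the coordinate-wise median is strategyproof. In Euclidean space this median has a constant ratio in all dimensions~\cite{GJ}, and it is optimal among anonymous mechanisms~\cite{Jia}. Sui and Boutilier~\cite{SB} study how much coalitions gain against medians. For budgets, Freeman et al.~\cite{FPPV} introduced the truthful moving phantom mechanisms, and Brandt et al.~\cite{BGSS} obtain group-strategyproofness under a different preference model, namely Leontief utilities.

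Our mechanism for the range norm selects a \emph{tropical median}. This point, and its link to transportation problems, is due to Com\u{a}neci and Joswig~\cite{CJ}. What we add is its incentive and approximation guarantees for the symmetric distance. The incentive argument resembles that of Demange and Gale~\cite{DG} for matching markets. The exchange step in Theorem~\ref{thm:max} is in the style of discrete convex analysis~\cite{Murota}.

\subsection{Roadmap}

Section~\ref{sec:pre} fixes the model. Section~\ref{sec:up} presents the mechanisms, and Section~\ref{sec:low} proves the lower bounds. Section~\ref{sec:disc} lists open questions.

\section{Preliminaries}\label{sec:pre}

Let $[k]=\{1,\dots,k\}$, and let $N=[n]$ be the set of agents, with $n\ge2$. The \emph{domain} $D$ is a convex set with nonempty interior in a finite-dimensional real normed space. We write $\ell_p^d$ for $\R^d$ with the $\ell_p$ norm. For \emph{budget aggregation} with $m$ projects, $D$ is the simplex $\{y\in\R^m_{\ge0}:\sum_jy_j=1\}$ with the $\ell_1$ distance, viewed inside its affine hull.

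A \emph{profile} is a tuple $\x=(x_1,\dots,x_n)\in D^n$, and a \emph{mechanism} is a function $f:D^n\to D$. Agent $i$ has cost $\norm{x_i-y}$ for the outcome $y$. She \emph{prefers} $y'$ to $y$ if her cost for $y'$ is strictly smaller. She \emph{benefits from} a direction $v$ at $y$ if she prefers $y+\varepsilon v$ to $y$ for all small $\varepsilon>0$.

\begin{definition}
A mechanism $f$ is \emph{group-strategyproof} if there are no profiles $\x,\x'$ and nonempty $S\subseteq N$ such that $x_i'=x_i$ for all $i\notin S$ and $\norm{x_i-f(\x')}<\norm{x_i-f(\x)}$ for all $i\in S$.
\end{definition}

A mechanism is \emph{unanimous} if $f(y,\dots,y)=y$ for all $y$, and \emph{anonymous} if permuting the reports never changes the outcome. Let $\SC(y)=\sum_i\norm{x_i-y}$. A mechanism is \emph{$\alpha$-approximate} if $\SC(f(\x))\le\alpha\,\SC(y)$ for all $\x$ and all $y\in D$. The least such $\alpha$ is its \emph{ratio}. A finite ratio forces unanimity. The dictatorship $f(\x)=x_1$ is group-strategyproof, and it is $(n-1)$-approximate by the triangle inequality.

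The \emph{interval} between $a$ and $b$ is $I(a,b)=\{z:\norm{a-z}+\norm{z-b}=\norm{a-b}\}$. If $z\notin I(a,b)$, then some point of the segment $[a,b]$ is strictly closer than $z$ to both $a$ and $b$. The norm is linear on the cone over a proper face of the unit ball. If $a-b$ lies in such a cone and $z\in I(a,b)$, then $a-z$ and $z-b$ lie in it too. In particular, $I(a,b)=[a,b]$ when $a-b$ is a multiple of an extreme point of the ball. Under $\ell_1$, the interval consists of the points that lie between $a$ and $b$ in every coordinate.

\section{Upper Bounds}\label{sec:up}

We treat the maximum norm first, then the range norm with its application to three projects, and finally the $\ell_1$ norm.

\subsection{The Maximum Norm}

The \emph{Lexicographic Optimum} mechanism returns the lexicographically smallest minimizer of $\SC$. This point exists because the minimizers form a nonempty compact set. The mechanism is anonymous and $1$-approximate.

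\begin{theorem}\label{thm:max}
In $\ell_\infty^d$, the Lexicographic Optimum mechanism is group-strategyproof for every $d$.
\end{theorem}

\begin{proof}
Suppose that $S$ moves the outcome from $y=f(\x)$ to $y'=f(\x')$ and that all its members gain. Let $s_j=\sgn(y'_j-y_j)$ for $j\in[d]$, so $s\ne0$. The norm is piecewise linear, so for each point $p$ and all small $\varepsilon>0$ we can write
\[
\norm{p-(y+\varepsilon s)}=\norm{p-y}+\varepsilon\,\alpha(p),\qquad
\norm{p-(y'-\varepsilon s)}=\norm{p-y'}+\varepsilon\,\beta(p).
\]
Here $\alpha(p)$ is the maximum of $\sigma s_j$ over the pairs $(j,\sigma)\in[d]\times\{\pm1\}$ with $\sigma(y_j-p_j)=\norm{p-y}$. Every such pair satisfies $\sigma(y'_j-y_j)\le\norm{p-y'}-\norm{p-y}$. Taking signs, and arguing symmetrically for $\beta$, we get
\[
\alpha(p)\le\sgn\big(\norm{p-y'}-\norm{p-y}\big),\qquad
\beta(p)\le\sgn\big(\norm{p-y}-\norm{p-y'}\big).
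\]
For $i\notin S$ we have $x_i=x_i'$, so $\alpha(x_i)+\beta(x'_i)\le0$. For $i\in S$ the same holds, because $\alpha(x_i)\le-1$ and $\beta(x'_i)\le1$.

By the optimality of $y$ and $y'$, both $\sum_i\alpha(x_i)$ and $\sum_i\beta(x'_i)$ are nonnegative. Hence both are zero. So $y+\varepsilon s$ is optimal for $\x$ and $y'-\varepsilon s$ is optimal for $\x'$. If the first nonzero entry of $s$ is negative, this contradicts the choice of $y$. Otherwise it contradicts the choice of $y'$.
\end{proof}

\subsection{The Range Norm and Three Projects}

For $k\ge2$, let $\mathcal R_k$ be $\R^k$ modulo the constant vectors, with the norm $\norm v=\max_jv_j-\min_jv_j$. The unit ball of $\mathcal R_3$ is an affinely regular hexagon.

\subsubsection{The Balanced Camps mechanism}

Give coordinate $1$ the capacity $c_1=n/k+(k-1)/k^2$, and every other coordinate the capacity $c_j=n/k-1/k^2$. The capacities are positive and sum to $n$. For a nonempty proper subset $A\subset[k]$, the sum $c(A)=\sum_{j\in A}c_j$ differs from $|A|n/k$ by a nonzero amount smaller than $1/k$. Hence $c(A)$ is not an integer.

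Agent $i$ \emph{demands} $j$ at $z$ if $j$ maximizes $x_{ij}-z_j$. Let $N_z(A)$ count the agents who demand some element of $A$. The point $z$ is \emph{balanced} if $N_z(A)>c(A)$ for every nonempty proper $A\subset[k]$. The \emph{Balanced Camps} mechanism returns the balanced point. The next lemma shows that there is exactly one.

\begin{lemma}\label{lem:bal}
Every profile has a balanced point. If $z$ is balanced for $\x$, $z'$ is balanced for $\x'$, and $z\ne z'$, then some agent with $x_i\ne x_i'$ has $\norm{x_i-z'}\ge\norm{x_i-z}$.
\end{lemma}

\begin{proof}
Let $G(z)=\sum_i\max_j(x_{ij}-z_j)+\sum_jc_jz_j$. Adding a constant vector to $z$ does not change $G$. If we normalize $\min_jz_j=0$, then $G(z)\ge\sum_i\min_jx_{ij}+\sum_jc_jz_j$, so $G$ has a minimizer $z$. Lowering the coordinates in $A$ by a small $\varepsilon$ changes $G$ by $\varepsilon(N_z(A)-c(A))$. Hence $N_z(A)\ge c(A)$, and the inequality is strict because $c(A)$ is not an integer.

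For the second statement, let $\Delta=z'-z$, and let $A$ be the set of coordinates where $\Delta$ is smallest. It is nonempty and proper. Consider an agent $i$ who demands some $j\in A$ at $z$, and let $l$ minimize $x_{il}-z_l$. Then
\begin{equation}\label{eq:range}
\norm{x_i-z'}\ge(x_{ij}-z'_j)-(x_{il}-z'_l)=\norm{x_i-z}-\Delta_j+\Delta_l ,
\end{equation}
which is at least $\norm{x_i-z}$. It remains to show that one of these $N_z(A)$ agents has changed her report. If such an agent keeps her report, then at $z'$ she demands only elements of $A$. If all of them do, then at most $n-N_z(A)<c([k]\setminus A)$ agents demand an element of $[k]\setminus A$ at $z'$. This contradicts the balance of $z'$.
\end{proof}

\subsubsection{Upper bound}

\begin{theorem}\label{thm:range}
In $\mathcal R_k$, the Balanced Camps mechanism is anonymous, group-strategyproof and $(k-1)$-approximate.
\end{theorem}

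\begin{proof}
Lemma~\ref{lem:bal} gives uniqueness of the balanced point (take $\x'=\x$) and group-strategyproofness. Anonymity follows from uniqueness.

Let $z$ be the outcome. For every $A\subseteq[k]$ we have $kN_z(A)>|A|n-1$, and so $kN_z(A)\ge|A|n$. Apply Hall's theorem to $k$ copies of each agent and $n$ copies of each coordinate. It splits the agents fractionally into $k$ camps of weight $n/k$ each, such that the members of camp $j$ demand $j$.

Let $z'$ be any point and $\Delta=z'-z$. Rename the coordinates and normalize so that $\Delta_1\ge\dots\ge\Delta_k=0$. Inequality~\eqref{eq:range} holds whenever $i$ demands $j$ and $l$ minimizes $x_{il}-z_l$, and we can always take $l\neq j$. So $\norm{x_i-z}-\norm{x_i-z'}$ is at most $\Delta_j$ in camp $j<k$, and at most $-\Delta_{k-1}$ in camp $k$. Therefore
\[
\SC(z)-\SC(z')\le\frac nk\sum_{j=1}^{k-2}\Delta_j\le\frac nk(k-2)\Delta_1 .
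\]
A member of camp $k$ also has $\norm{x_i-z'}\ge(x_{ik}-z'_k)-(x_{i1}-z'_1)\ge\Delta_1$. Hence $\SC(z')\ge\frac nk\Delta_1$, and $\SC(z)\le(k-1)\SC(z')$.
\end{proof}

\begin{theorem}\label{thm:three}
Budget aggregation with three projects admits an anonymous, group-strategyproof and $2$-approximate mechanism.
\end{theorem}

\begin{proof}
The map $p\mapsto(\frac13,\frac13,\frac13)+(p_1-p_2,\;p_2-p_3,\;p_3-p_1)$ is a bijection from $\mathcal R_3$ to the affine hull of the simplex. It turns the range distance into half of the $\ell_1$ distance. We run Balanced Camps through this map, and only need to check that the outcome $z$ is a division.

The simplex corresponds to three inequalities of the form $p_j-p_l\ge-\frac13$. Suppose that all reports satisfy one of them and $z$ violates it. Then $x_{ij}-z_j>x_{il}-z_l$ for every $i$, so nobody demands $l$. This contradicts $N_z(\{l\})>c_l>0$.
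\end{proof}

In terms of the budget, a voter demands $j$ if she wants at least the chosen amount on project $j$ and at most the chosen amount on project $j-1$, with indices modulo $3$.

\subsection{The Manhattan Norm}

\begin{theorem}\label{thm:l1up}
In $\ell_1^d$ with $n\ge4$, the coordinate-wise median of $x_1,x_2,x_3$ is group-strategyproof and $(n/2-1)$-approximate.
\end{theorem}

\begin{proof}
The outcome $z$ lies in the interval between any two of $x_1,x_2,x_3$, so no two of these agents can both gain. A coalition with just one of them acts through her report alone, and she cannot bring the median closer in any coordinate. A coalition with none of them has no effect.

It suffices to bound the ratio in each coordinate, so let $d=1$. Take any $y$, and let $\delta=|y-z|$. For at least two agents, $z$ lies between the agent and $y$. Hence $\SC(y)\ge2\delta$ and $\SC(z)\le\SC(y)-2\delta+(n-2)\delta$. Together these give $\SC(z)\le(n/2-1)\SC(y)$.
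\end{proof}

\section{Lower Bounds}\label{sec:low}

Throughout this section, $f$ is a unanimous and group-strategyproof mechanism. We first develop the common tools. We then treat three projects, the $\ell_1$ norm, four or more projects, and the plane.

\subsection{Local Voting Rules}

Let $f_S(a,b)$ be the outcome when the agents in $S$ report $a$ and all others report $b$.

\begin{definition}
A coalition $S$ \emph{pulls from $b$ to $a$} if $a\ne b$ and $f_S(a,b)=a$. It is \emph{powerless} if there are no such $a$ and $b$. The mechanism is \emph{near-unanimous} if every single agent is powerless.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $f(\x)=z$, then the outcome remains $z$ when any set of agents switch their reports to $z$.
\item[(b)] If $S$ pulls from $b$ to $a$, then so does every superset of $S$, and the ratio of $f$ is at least $(n-|S|)/|S|$.
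\item[(c)] If $f(\x)=b$ and $S$ pulls from $b$ to $a$, then some member of $S$ does not prefer $a$ to $b$.
\item[(d)] Let $T$ be powerless, for example empty. Then no point of $D$ is preferred to $f(\x)$ by all agents outside $T$. If each of these agents reports $a$ or $b$, then $f(\x)\in I(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Switch the agents one at a time. If the outcome changed, an agent located at $z$ would gain by giving her old report.

(b) The first part follows from (a). For the second, in the profile where $S$ pulls we have $\SC(a)=(n-|S|)\norm{a-b}$ and $\SC(b)=|S|\,\norm{a-b}$.

(c) By (a), we may move all agents outside $S$ to $b$. Then $S$ can obtain $a$ by reporting it.

(d) Let $z=f(\x)$ and $y\ne z$. If $w=f_{N\setminus T}(y,z)$ differed from $y$, then by (a) the set $T$ would pull from $y$ to $w$. So $N\setminus T$ pulls from $z$ to $y$, and (c) applies. The last statement follows, since a point outside $I(a,b)$ can be improved for both $a$ and $b$.
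\end{proof}

Let $u$ be an extreme point of the unit ball. We say that $S$ \emph{controls $u$} in a set $\Omega$ if $S$ pulls from $y$ to $y+\lambda u$ whenever $\lambda>0$ and both points lie in $\Omega$.

\begin{lemma}[Localization]\label{lem:local}
Let $U=-U$ be a finite set of extreme points of the unit ball. There is an open ball $\Omega\subseteq D$ such that, for all $S\subseteq N$ and $u\in U$, exactly one of the following holds: $S$ controls $u$ in $\Omega$, or $N\setminus S$ controls $-u$ in $\Omega$.
\end{lemma}

\begin{proof}
The two statements exclude each other, and each passes to smaller balls. So it suffices to fix $S$ and $u$, and to find a suitable ball inside any given open ball $\Omega_0\subseteq D$.

\emph{Step 1: pulling passes to subsegments.} Identify a line of direction $u$ with $\R$. Suppose that $S$ pulls from $b$ to $a$ on this line, and let $b\le y<p\le a$. We show that $S$ pulls from $y$ to $p$.

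By Lemma~\ref{lem:basic}(d), $f_S(a,y)\in[y,a]$. It equals $a$, since otherwise the agents of $N\setminus S$, located at $b$, would gain by reporting $y$. Thus $O=\{q\in[y,a]:f_S(q,y)=q\}$ contains $a$. For every $q\in[y,a]$, the point $f_S(q,y)$ lies in $[y,q]\cap O$, by Lemma~\ref{lem:basic}(a) and (d). It is a nearest point of $O$ to $q$, because $S$ can obtain any point of $O$.

Suppose that $w=f_S(p,y)<p$. Then $O$ misses the open interval $(w,2p-w)$. So $\beta=\inf(O\cap[p,a])$ exceeds $p$, and $O$ misses $(w,\beta)$. For $q$ slightly below $\beta$ we get $f_S(q,y)\le w$, which is not a nearest point of $O$ to $q$. Hence $f_S(p,y)=p$.

\emph{Step 2: pulling passes to nearby lines.} Take $a,b\in\Omega_0$ with $a-b$ a positive multiple of $u$, and let $w=f_S(a,b)\in[b,a]$. If $w\ne b$, then $S$ pulls from $b$ to $w$. Otherwise $N\setminus S$ pulls from $a$ to $b$. The two cases are symmetric, so we assume that $S$ pulls from $o-Lu$ to $o+Lu$, where $L>0$ and this segment lies in $\Omega_0$.

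For arbitrary $a,b\in D$, let $g(a,b)=\norm{a-f_S(a,b)}$ and $h(a,b)=\norm{b-f_S(a,b)}$. By group-strategyproofness, $g$ is $1$-Lipschitz in $a$ and $h$ is $1$-Lipschitz in $b$. Lemma~\ref{lem:basic}(d) gives $g+h=\norm{a-b}$, so $g$ is $2$-Lipschitz in $b$.

Choose $0<r\le L/5$ so that the $r$-neighbourhood of the segment lies in $\Omega_0$. Let $\Omega$ be the open ball of radius $r$ around $o$. For $y\in\Omega$ we have $g(y+Lu,y-Lu)\le3r$. So $S$ pulls from $y-Lu$ to a point $y+L'u$ with $L'\ge L-3r\ge2r$. By Step 1, $S$ pulls from $y$ to $y+\lambda u$ for all $0<\lambda\le2r$. Hence $S$ controls $u$ in $\Omega$.
\end{proof}

Given $U$, we fix such a ball $\Omega$, and let $W(u)$ be the family of coalitions that control $u$ in it. This family is closed under supersets, contains $N$, and satisfies
\begin{equation}\label{eq:dual}
S\in W(u)\iff N\setminus S\notin W(-u).
\end{equation}
If all reports are within distance $\delta$ of the centre of $\Omega$, then by Lemma~\ref{lem:basic}(d) the outcome is within distance $2\delta$ of it. Whenever we use the families $W(u)$, the reports are so close to the centre that the outcome lies in $\Omega$.

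\begin{lemma}\label{lem:block}
Let $f(\x)=z\in\Omega$, and let $u,u'\in U$ be equal or be the ends of an edge of the unit ball. If $S\in W(u)\cap W(u')$, then there is no $v\in[u,u']$ from which all members of $S$ benefit at $z$.
\end{lemma}

\begin{proof}
For $u=u'$ this is Lemma~\ref{lem:basic}(c). In general, let $p=z+\varepsilon v$ with $\varepsilon$ small, and let $w=f_S(p,z)$. Since $w\in I(p,z)$, the point $w$ lies in $\Omega$, and $p-w$ is a nonnegative combination of $u$ and $u'$. If $w\ne p$, then agents located at $p$ benefit from $u$ or from $u'$ at $w$, contrary to the first case. So $S$ pulls from $z$ to $p$, and Lemma~\ref{lem:basic}(c) applies.
\end{proof}

\subsection{A Lower Bound for Three Projects}

\begin{theorem}\label{thm:threelow}
For budget aggregation with three projects, and in $\mathcal R_3$, every group-strategyproof mechanism has ratio at least $\lfloor2n/3\rfloor/\lceil n/3\rceil$.
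\end{theorem}

\begin{proof}
Split $N$ into three groups of size at most $\lceil n/3\rceil$, and place them at the three corners of the simplex. For $\mathcal R_3$, use the map from Theorem~\ref{thm:three}. The intervals between the corners are the three sides, which have no common point. By Lemma~\ref{lem:basic}(d), some group is not powerless. Lemma~\ref{lem:basic}(b) gives the bound.
\end{proof}

\subsection{A Lower Bound for the Manhattan Norm}

Consider $\ell_1^d$ with $d\ge3$, and let $U=\{\pm e_1,\dots,\pm e_d\}$. For $j\in[3]$, let $\mathcal M_j$ consist of the inclusion-minimal members of $W(e_j)$ and the inclusion-minimal members of $W(-e_j)$. A \emph{trade} consists of sets $M_j\in\mathcal M_j$ and agents $i_j$, for $j\in[3]$, such that $i_j\in M_l$ if and only if $j=l$.

\begin{lemma}\label{lem:trade}
There is no trade.
\end{lemma}

\begin{proof}
Take the centre of $\Omega$ as the origin, and consider reports in $\{-\delta,\delta\}^3\times\{0\}^{d-3}$ for a small $\delta$. By Lemma~\ref{lem:block}, the outcome $z$ satisfies
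\[
\{i:x_{ij}>z_j\}\notin W(e_j)\quad\text{and}\quad\{i:x_{ij}<z_j\}\notin W(-e_j)\qquad\text{for all }j .
\]
Since $N\in W(\pm e_j)$, each $z_j$ lies between the smallest and the largest report. For $j\le3$, it follows with~\eqref{eq:dual} that $z_j=\delta$ if the agents reporting $\delta$ form a member of $W(e_j)$, and that $z_j=-\delta$ otherwise.

Suppose that a trade exists. After reflecting coordinates, each $M_j$ is minimal in $W(e_j)$. Let $x_{ij}=\delta$ for $i\in M_j$ and $x_{ij}=-\delta$ for $i\notin M_j$. In the first three coordinates, the outcome is $(\delta,\delta,\delta)$, and each $i_j$ has cost $4\delta$. If $i_1,i_2,i_3$ all report $(-\delta,-\delta,-\delta)$, then only $M_j\setminus\{i_j\}$ reports $\delta$ in coordinate $j$. By minimality the outcome becomes $(-\delta,-\delta,-\delta)$, and each of the three has cost $2\delta$. This contradicts group-strategyproofness.
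\end{proof}

\begin{theorem}\label{thm:l1low}
In $\ell_1^d$ with $d\ge3$, every group-strategyproof mechanism has ratio at least $n/2-1$. If $n\ge4$, then no unanimous group-strategyproof mechanism is anonymous.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(b), the first statement follows if some set in $\mathcal M_1\cup\mathcal M_2\cup\mathcal M_3$ has at most two members. Suppose that all these sets have at least three. We construct a trade from two facts.
\begin{enumerate}
\item[(i)] For any agents $a,b$, some set in $\mathcal M_j$ avoids both. Indeed, $\{a,b\}\notin W(e_j)$, so its complement is in $W(-e_j)$.
\item[(ii)] For $M\in\mathcal M_j$ and $c\in M$, some $M'\in\mathcal M_j$ has $M\cap M'=\{c\}$. Indeed, if $M$ is minimal in $W(u)$, then~\eqref{eq:dual} puts $(N\setminus M)\cup\{c\}$ in $W(-u)$ and $N\setminus M$ outside it. Take a minimal member of $W(-u)$ inside the former set.
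\end{enumerate}
First, there are two sets from different families such that neither contains the other. To see this, take $M\in\mathcal M_1$, and use (i) to find $K\in\mathcal M_2$ that misses a member of $M$. If $K\subseteq M$, use (ii) to replace $M$ by a set that meets $K$ in exactly one agent.

Among all such incomparable pairs, choose one with the smallest union. Rename the coordinates so that it is $M_1\in\mathcal M_1$ and $M_2\in\mathcal M_2$. Pick $a\in M_1\setminus M_2$ and $b\in M_2\setminus M_1$, and then $M_3\in\mathcal M_3$ avoiding $a$ and $b$. If some $c\in M_3$ lies outside $M_1\cup M_2$, then the agents $a,b,c$ give a trade.

Otherwise $M_1\cup M_3\subseteq(M_1\cup M_2)\setminus\{b\}$. By the choice of the pair, $M_1$ and $M_3$ are comparable. As $a\in M_1\setminus M_3$, we get $M_3\subseteq M_1$. Likewise $M_3\subseteq M_2$. Choose distinct $c_1,c_2,c_3\in M_3$, and use (ii) to find $M_j'\in\mathcal M_j$ with $M_j\cap M'_j=\{c_j\}$. The sets $M_j'$ and the agents $c_j$ give a trade. Both cases contradict Lemma~\ref{lem:trade}.

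Now let $f$ be anonymous. Then $W(u)$ consists of all coalitions of size at least some $q(u)$, and $q(u)+q(-u)=n+1$. For $n\ge4$, one of $q(e_j)$ and $q(-e_j)$ is at most $n-2$. So $\mathcal M_j$ has a set that contains agent $j$ and avoids the other two of the agents $1,2,3$. This is again a trade.
\end{proof}

\subsection{A Lower Bound for Four or More Projects}

Let $S_t=\{1,\dots,t\}$, with $S_0=\emptyset$. For $u\in U$, the \emph{threshold} $\tau(u)$ is the least $t$ with $S_t\in W(u)$. The next lemma shows that thresholds alternate around a hexagon.

\begin{lemma}\label{lem:hex}
Let $f$ be near-unanimous. Suppose that a two-dimensional subspace meets the unit ball in a hexagon whose sides are edges of the ball, with vertices $v_1,\dots,v_6\in U$ in cyclic order. Then $\tau(v_2)$ and $\tau(v_6)$ are both larger than $\tau(v_1)$, or both smaller.
\end{lemma}

\begin{proof}
We work in the subspace, with indices modulo $6$, so $v_{k+3}=-v_k$. Let $\varphi_k$ be the linear functional that equals $1$ on the side $[v_k,v_{k+1}]$. Let $H_k$ be the open half-plane that is bounded by the line $\R v_{k+2}$ and contains this side.

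We first show that the side contains a direction $v$ from which every agent located in $z+H_k$ benefits at $z$. The function $\varphi_{k-1}-\varphi_{k+1}$ is positive at $v_k$ and negative at $v_{k+1}$, so it vanishes at some $v$ on the side. Since $\varphi_{k+2}=-\varphi_{k-1}$, the functional $\varphi_k$ is a positive combination of $\varphi_{k-1}$ and $\varphi_{k+1}$. As $\varphi_k(v)=1$, all three are positive at $v$. Only these three functionals attain the norm on $H_k$, so $v$ is as required.

Let $t=\tau(v_1)$, let $c$ be the centre of $\Omega$, and let $b=c+\delta v_1$ for a small $\delta>0$. Since $v_2$ is a positive combination of $v_1$ and $v_3$, there is a point $a$ such that $a-c$ and $a-b$ are positive multiples of $v_2$ and $v_3$, respectively. Place $S_{t-1}$ at $b$, agent $t$ at $a$, and the others at $c$. Agent $t$ is powerless, so the outcome $z$ lies in $I(b,c)=[c,b]$.

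If $z\ne b$, then $b-z$ and $a-z$ lie in $H_1$. So all members of $S_t$ benefit from one direction in $[v_1,v_2]$. As $S_t\in W(v_1)$, Lemma~\ref{lem:block} gives $S_t\notin W(v_2)$, that is, $\tau(v_2)>t$.

If $z=b$, then $c-z$ and $a-z$ lie in $H_3$. So all members of $N\setminus S_{t-1}$ benefit from one direction in $[v_3,v_4]$. By~\eqref{eq:dual} this coalition is in $W(v_4)$, so it is not in $W(v_3)$. Hence $S_{t-1}\in W(v_6)$, that is, $\tau(v_6)<t$.

Thus $\tau(v_2)>t$ or $\tau(v_6)<t$. Reversing the cyclic order shows that $\tau(v_6)>t$ or $\tau(v_2)<t$. The two statements together give the lemma.
\end{proof}

\begin{theorem}\label{thm:four}
For budget aggregation with $m\ge4$ projects, no unanimous group-strategyproof mechanism is near-unanimous. Consequently, every group-strategyproof mechanism has ratio at least $n-1$.
\end{theorem}

\begin{proof}
The second statement follows from the first by Lemma~\ref{lem:basic}(b). Suppose that $f$ is near-unanimous. The extreme points of the unit ball are the transfers $u_{jk}=(e_j-e_k)/2$. Let $U$ consist of all of them, and write $\tau_{jk}=\tau(u_{jk})$.

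For distinct $j,k,l$, the vertices $u_{jk},u_{jl},u_{kl},u_{kj},u_{lj},u_{lk}$ form a hexagon as in Lemma~\ref{lem:hex}. In particular $\tau_{jk}\ne\tau_{jl}$. Write $[jkl]$ for the statement $\tau_{jk}<\tau_{jl}$. Applying the lemma at $u_{jk}$ and then at $u_{lk}$ gives
\begin{equation}\label{eq:cyc}
[jkl]\iff\tau_{jk}<\tau_{lk}\iff[ljk].
\end{equation}
So $[jkl]$ is invariant under cyclic shifts.

Name the projects so that $\tau_{12}<\tau_{13}<\tau_{14}$. Then $[123]$ and $[134]$ hold. By~\eqref{eq:cyc}, $[123]$ gives $\tau_{12}<\tau_{32}$, and $[341]$ gives $\tau_{34}<\tau_{14}$. Also, $[231]$ and $[134]$ give $\tau_{23}<\tau_{13}<\tau_{43}$. Hence $[234]$ holds, and so does $[342]$, which says that $\tau_{34}<\tau_{32}$. Altogether,
\[
t:=\max\{\tau_{12},\tau_{34}\}<\min\{\tau_{14},\tau_{32}\}.
\]
So $S_t$ controls $u_{12}$ and $u_{34}$, while $N\setminus S_t$ controls $u_{41}$ and $u_{23}$.

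Let $o$ be the centre of $\Omega$. Place $S_t$ at $o+\delta(e_1-e_2+e_3-e_4)$ and the others at $o$. The outcome lies in the interval between these points, so it equals
\[
o+\delta(\alpha_1e_1-\alpha_2e_2+\alpha_3e_3-\alpha_4e_4),\qquad \alpha_j\in[0,1],\quad\alpha_1+\alpha_3=\alpha_2+\alpha_4 .
\]
Lemma~\ref{lem:block}, applied to $u_{12}$, $u_{34}$, $u_{41}$ and $u_{23}$ in turn, yields
\[
\max\{\alpha_1,\alpha_2\}=\max\{\alpha_3,\alpha_4\}=1,\qquad\min\{\alpha_1,\alpha_4\}=\min\{\alpha_2,\alpha_3\}=0 .
\]
If $\alpha_1=1$, these force $\alpha=(1,0,1,0)$. If $\alpha_2=1$, they force $\alpha=(0,1,0,1)$. Both violate $\alpha_1+\alpha_3=\alpha_2+\alpha_4$.
\end{proof}

\subsection{A Lower Bound for Normed Planes}

\begin{theorem}\label{thm:plane}
Let $D$ be a normed plane whose unit ball is neither a parallelogram nor an affinely regular hexagon. Then every group-strategyproof mechanism has ratio at least $n-1$.
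\end{theorem}

\begin{proof}
Suppose that $f$ has a smaller ratio. Then it is near-unanimous, by Lemma~\ref{lem:basic}(b). We show that the ball has one of the two excluded shapes.

A unit vector is \emph{smooth} if the ball has a unique supporting line there. The functional that equals $1$ on this line is called a \emph{tangent}. Smooth vectors are dense in the unit circle. Let $t$ be the least index such that $S_t$ is not powerless.

\begin{claim}\label{clm}
Suppose that $S_t$ pulls from $c$ to $b$, let $u=(b-c)/\norm{b-c}$, and let $E$ be the smallest face of the ball containing $u$. For every tangent $\varphi$ with $\varphi(u)>0$, there is $v\in E$ such that $\varphi(v)=1$ and $S_t$ pulls from $c$ to $c+\lambda v$ for some $\lambda>0$.
\end{claim}

To prove the claim, let $\varphi$ be the tangent at the smooth vector $w$, and let $a=c+Rw$. As $R\to\infty$, we have $\norm{a-b}=R-\varphi(b-c)+o(1)$. So for large $R$, an agent at $a$ prefers $b$ to $c$. Place $S_{t-1}$ at $b$, agent $t$ at $a$, and the others at $c$. The outcome $z$ differs from $c$, by Lemma~\ref{lem:basic}(c). Both $\{t\}$ and $S_{t-1}$ are powerless, so $z\in I(b,c)\cap I(a,c)$. Hence $v=(z-c)/\norm{z-c}$ lies in $E$ and has $\varphi(v)=1$. By Lemma~\ref{lem:basic}(a), $S_t$ pulls from $c$ to $z$. This proves the claim.

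\emph{The ball has four or six sides.} Fix $u$ and $E$ as in the claim. The face $E$ is a point or a segment, and every tangent with $\varphi(u)>0$ equals $1$ at an end of $E$. At most two tangents equal $1$ at a given unit vector $e$: if $e$ is not smooth, each of them belongs to a boundary segment that ends at $e$. So only finitely many tangents have $\varphi(u)>0$. By symmetry the same holds for $\varphi(u)<0$, and at most two have $\varphi(u)=0$. Since smooth vectors are dense, the ball is a polygon, and the tangents correspond to its sides.

Suppose that it has at least six sides. Then at least two sides have $\varphi(u)>0$, and one of them differs from $E$. For this side, the claim yields a vertex $v$ along which $S_t$ pulls. Applying the claim to $v$ shows that every side with $\varphi(v)>0$ contains $v$. There are only two such sides, so the polygon is a hexagon.

\emph{The hexagon is affinely regular.} Let $U$ be its set of vertices, with $v_k$ and $\varphi_k$ as in Lemma~\ref{lem:hex}. Suppose that $\varphi_2(v_1)\ne0$. Since $\varphi_5=-\varphi_2$, we may reverse the cyclic order if needed and assume that $\varphi_2(v_1)>0$. Then an agent at $c+\delta v_2$ benefits from $v_1$ at $c$, where $c$ is now the centre of $\Omega$.

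If some $S$ were in $W(v_1)\setminus W(v_2)$, then~\eqref{eq:dual} would give $f_S(c+\delta v_2,c)=c$, contrary to Lemma~\ref{lem:block}. So $W(v_1)\subseteq W(v_2)$. In the same way $W(-v_1)\subseteq W(-v_2)$, which by~\eqref{eq:dual} is the reverse inclusion. Hence $\tau(v_1)=\tau(v_2)$, contradicting Lemma~\ref{lem:hex}.

The argument applies at every vertex, so $\varphi_2(v_1)=0$ and $\varphi_1(v_3)=-\varphi_4(v_3)=0$. Write $v_2=\alpha v_1+\beta v_3$ and apply $\varphi_1$ and $\varphi_2$. This gives $\alpha=\beta=1$, so the hexagon is affinely regular.
\end{proof}

The two excluded planes are isometric to $\ell_\infty^2$ and $\mathcal R_3$, so this completes Table~\ref{tab}.

\section{Discussion}\label{sec:disc}

We have determined the best ratio of deterministic group-strategyproof mechanisms under $\ell_1$ and $\ell_\infty$, for every number of projects in budget aggregation, and for every norm in the plane. The only gap in these results is the rounding term for three projects, and for the hexagonal plane, when $3$ does not divide $n$.

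Arbitrary norms in three or more dimensions remain unclassified. The spaces $\ell_\infty^d$ and $\mathcal R_k$ admit ratios independent of $n$. Are they the only ones? We also do not know whether $k-1$ is the best ratio in $\mathcal R_k$ for $k\ge4$.

For four or more projects, Theorem~\ref{thm:four} shows that some voter can overrule a unanimous opposition. It does not exclude an anonymous mechanism in which every voter can do so. Finally, our lower bounds do not cover randomized mechanisms, which are known to help by a constant factor in strictly convex spaces~\cite{TYZ}.

\begin{thebibliography}{99}\small
\bibitem{Barbera} S.~Barber\`a. Strategy-proofness and pivotal voters: A direct proof of the Gibbard--Satterthwaite theorem. \emph{International Economic Review}, 24, 1983.
\bibitem{BGS} S.~Barber\`a, F.~Gul, and E.~Stacchetti. Generalized median voter schemes and committees. \emph{Journal of Economic Theory}, 61, 1993.
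\bibitem{BJ} K.~C. Border and J.~S. Jordan. Straightforward elections, unanimity and phantom voters. \emph{Review of Economic Studies}, 50, 1983.
\bibitem{BLL} G.~Bordes, G.~Laffond, and M.~Le Breton. Euclidean preferences, option sets and strategyproofness. \emph{SERIEs}, 2, 2011.
\bibitem{BGSS} F.~Brandt, M.~Greger, E.~Segal-Halevi, and W.~Suksompong. Optimal budget aggregation with star-shaped preference domains. arXiv:2402.15904, 2024.
\bibitem{CCP} I.~Caragiannis, G.~Christodoulou, and N.~Protopapas. Truthful aggregation of budget proposals with proportionality guarantees. In \emph{AAAI}, 2022.
\bibitem{CJ} A.~Com\u{a}neci and M.~Joswig. Tropical medians by transportation. arXiv:2205.00036, 2022.
\bibitem{DG} G.~Demange and D.~Gale. The strategy structure of two-sided matching markets. \emph{Econometrica}, 53, 1985.
\bibitem{FPPV} R.~Freeman, D.~M. Pennock, D.~Peters, and J.~Wortman Vaughan. Truthful aggregation of budget proposals. \emph{Journal of Economic Theory}, 193, 2021.
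\bibitem{GMS} A.~Gershkov, B.~Moldovanu, and X.~Shi. Monotonic norms and orthogonal issues in multidimensional voting. \emph{Journal of Economic Theory}, 189, 2020.
\bibitem{GKSA} A.~Goel, A.~K. Krishnaswamy, S.~Sakshuwong, and T.~Aitamurto. Knapsack voting for participatory budgeting. \emph{ACM Transactions on Economics and Computation}, 7, 2019.
\bibitem{GJ} N.~Gravin and J.~Jia. Approximation guarantees of median mechanism in $\R^d$. In \emph{STOC}, 2025.
\bibitem{Jia} J.~Jia. Strategyproof aggregation in Euclidean spaces: Rigidity and median optimality. arXiv:2609.19394, 2026.
\bibitem{LNP} T.~Lindner, K.~Nehring, and C.~Puppe. Allocating public goods via the midpoint rule. In \emph{Meeting of the Society for Social Choice and Welfare}, 2008.
\bibitem{Moulin} H.~Moulin. On strategy-proofness and single peakedness. \emph{Public Choice}, 35, 1980.
\bibitem{Murota} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.
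\bibitem{PT} A.~D. Procaccia and M.~Tennenholtz. Approximate mechanism design without money. \emph{ACM Transactions on Economics and Computation}, 1, 2013.
\bibitem{SB} X.~Sui and C.~Boutilier. Approximately strategy-proof mechanisms for (constrained) facility location. In \emph{AAMAS}, 2015.
\bibitem{TYZ} P.~Tang, D.~Yu, and S.~Zhao. Characterization of group-strategyproof mechanisms for facility location in strictly convex space. In \emph{EC}, 2020. arXiv:1808.06320.
\end{thebibliography}

\end{document}
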